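# Lipschitz stability for piecewise constant complex admittivities by the method of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Beretta–Francini theorem: a complex admittivity that is constant on the cells of a known partition depends Lipschitz continuously on its Dirichlet-to-Neumann map, with a constant depending only on the a priori data. A potential continued across a flat interface has an image charge on the far side. We measure this charge by Gauss's law, at a fixed scale. No singular solutions, asymptotic expansions or regularity theory for elliptic systems are needed.

## 1. Introduction

### 1.1 The theorem

A *Lipschitz domain with constants* $\rho,L$ is a bounded connected open set $D\subset\mathbb R^n$ such that, in suitable Euclidean coordinates centred at any given point of $\partial D$,
$$D\cap B_\rho=\{x\in B_\rho:\ x_n>\phi(x')\},\qquad \phi(0)=0,\quad \operatorname{Lip}\phi\le L .$$
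For a ball $B$, with Euclidean coordinates whose origin is its centre, put $B^\pm=B\cap\{\pm x_n>0\}$.

The following are the hypotheses of [BF]. As in [AV], the exterior of $\Omega$ counts as the zeroth member of every chain.

1. $\Omega$ and the pairwise disjoint cells $D_1,\dots,D_N\subset\Omega$ are Lipschitz domains with constants $r_0,L$. Moreover $\overline\Omega=\bigcup_j\overline{D_j}$ and $|\Omega|\le Ar_0^n$.
2. There is a ball $\hat B$ of radius $r_0/3$ with $\Omega\cap\hat B=D_1\cap\hat B=\hat B^+$.
3. Every cell is the last member of a chain $D_1=D_{j_1},\dots,D_{j_m}$ with the following property. For each $k\ge2$ there is a ball $B\subset\Omega$ of radius $r_0/3$ with $D_{j_{k-1}}\cap B=B^-$ and $D_{j_k}\cap B=B^+$.
4. The admittivities $\gamma_1,\gamma_2:\Omega\to\mathbb C$ are constant on each cell, with $\operatorname{Re}\gamma_i\ge\lambda^{-1}$ and $|\gamma_i|\le\lambda$.

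Let $M$ be the largest length of the chosen chains. Removing loops, we may assume $M\le N$.

The Dirichlet-to-Neumann map $\Lambda_i:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is defined by
$$\langle\Lambda_i u|_{\partial\Omega},v|_{\partial\Omega}\rangle=\int_\Omega\gamma_i\nabla u\cdot\nabla v\qquad\text{for }u,v\in H^1(\Omega)\text{ with }\operatorname{div}(\gamma_i\nabla u)=0 .$$
All pairings in this paper are bilinear, which does not affect operator norms. Taking $v$ to be a solution too shows that $\Lambda_i$ is symmetric.

Let $\varepsilon$ be the supremum of $|\langle(\Lambda_1-\Lambda_2)\varphi,\psi\rangle|$ over all $\varphi,\psi$ in the unit ball of $H^{1/2}(\partial\Omega)$ that are supported in $\partial\Omega\cap\hat B$.

**Theorem.** *Let $n\ge2$ and assume 1–4. There are constants $C=C(n,r_0,L,A,\lambda)\ge1$ and $\beta=\beta(n,L,A)\ge2$ such that*
$$\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\ \le\ C^{\beta^M}\varepsilon\ \le\ C^{\beta^N}\,\|\Lambda_1-\Lambda_2\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)} .$$

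This contains [BF, Theorem 2.1], including the uniformity of the constant over all admissible partitions. It also covers local data and $n=2$, two extensions that are indicated in [BF].

### 1.2 Earlier proofs

Alessandrini and Vessella [AV] proved Lipschitz stability for real conductivities, allowing $C^{1,\alpha}$ interfaces. Beretta and Francini [BF] proved the complex case with flat interfaces. Both proofs let the pole of a Green function approach an interface and balance its blow-up against a unique continuation estimate that degenerates there.

In the complex case this method is laborious. The proof in [BF] uses the Li–Nirenberg estimates for systems, Green matrices for regularised coefficients and their convergence, analytic continuation through bounds on derivatives of all orders, and stability for the Cauchy problem. The extension to layered anisotropic admittivities in [FGS] also rests on Green matrix asymptotics and the Li–Nirenberg estimates.

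Shorter arguments are known for related statements.

- Harrach [H] uses monotonicity and localized potentials. The coefficients are real, and the constant depends on the chosen finite-dimensional space.
- An abstract theorem of Bacchelli–Vessella and Bourgeois (see [AS, Theorem 1]) gives Lipschitz stability for a fixed partition. One must first prove that the forward map and its derivative are injective, and uniformity in the partition needs further work. Cârstea [C] obtains Hölder stability from uniqueness and analyticity.
- Rüland and Sincich [RS] treat the Schrödinger equation by combining a boundary stability theorem with quantitative Runge approximation.

### 1.3 What is new

The contribution is the proof. Put a source on the side of an interface where the admittivity is already controlled. An explicit formula continues its potential to the other side, where an image of the source appears. The strength of the image determines the next value of the admittivity, and it can be computed from the continued potential on a fixed shell around the image.

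No source approaches an interface, so there is no limit to take and no parameter to optimise. The same formula also carries smallness across the interface. We quote only the Lax–Milgram theorem, the Poincaré and trace inequalities, Weyl's lemma, and the expansion of a harmonic function in homogeneous harmonic polynomials.

Each interface costs only a Hölder exponent, so the constant is doubly exponential in the chain length. The proof in [BF] loses a logarithm at each interface and yields a tower of $N$ exponentials. Exponential-type growth in $N$ is unavoidable [R]. Our argument needs the flatness assumed in [BF] and does not cover the curved interfaces of [AV].

Several ingredients are borrowed. The method of images is classical, and its reflection coefficient appears in [AV, BF] in the leading term of the Green function. Enlarging the domain, inducting along a chain, and the final absorption step come from [AV]. Moving sources inward by unique continuation goes back to Druskin [D] and Isakov [I]. Identity (2) below is a form of Alessandrini's identity [A].

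## 2. Two lemmas

Write $\|\cdot\|_U$ for the norm of $L^2(U)$. Put $x^*=(x',-x_n)$ and $v^*(x)=v(x^*)$.

**Lemma 1 (reflection).** *Let $B$ be a ball centred at $0$. Let $\gamma=a$ on $B^-$ and $\gamma=b$ on $B^+$, where $\operatorname{Re}a,\operatorname{Re}b>0$. Define*
$$\kappa=\frac{a-b}{a+b},\qquad Rv=\begin{cases}v&\text{on }B^-,\\ (1-\kappa)v+\kappa v^*&\text{on }B^+.\end{cases}$$
*If $u\in H^1(B)$ and $-\operatorname{div}(\gamma\nabla u)=f\in L^2(B)$, then $-\Delta(Ru)=R(f/\gamma)$ in $B$.*

*Proof.* The two pieces of $Ru$ have the same trace on $\{x_n=0\}$, so $Ru\in H^1(B)$. Given $\varphi\in C_c^\infty(B)$, let $\psi=\varphi+\kappa\varphi^*$ on $B^-$ and $\psi=(1+\kappa)\varphi$ on $B^+$. These pieces also match, so $\psi\in H^1_0(B)$.

For $v\in L^2(B)$, the substitution $x\mapsto x^*$ and the identity $a(1-\kappa)=b(1+\kappa)$ give
$$a\int_B(Rv)\varphi=a\int_{B^-}v\,(\varphi+\kappa\varphi^*)+a(1-\kappa)\int_{B^+}v\varphi=\int_B\gamma v\psi .$$
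Since reflection is an isometry, the same computation applies to products of gradients. Hence
$$a\int_B\nabla (Ru)\cdot\nabla\varphi=\int_B\gamma\nabla u\cdot\nabla\psi=\int_Bf\psi=a\int_BR(f/\gamma)\,\varphi .\qquad\square$$

The second lemma is the classical interior propagation of smallness for the Laplacian (compare [ARRV]). An elementary proof is given in Section 4. Define the *core* of an open set $D$ by
$$K(D)=\{x:\ B_1(x)\subset D\}.$$

**Lemma 2.** *Let $D$ be a Lipschitz domain with constants $\rho,L$, and let $V\subset D$ be a ball of radius $1$. If $w,\Delta w\in L^2(D)$, then*
$$\|w\|_{K(D)}\le C\big(\|w\|_V+\|\Delta w\|_D\big)^{\theta}\big(\|w\|_D+\|\Delta w\|_D\big)^{1-\theta}.\tag{1}$$
*Here $C$ and $\theta\in(0,\frac12]$ depend only on $n,\rho,L$ and an upper bound for $|D|$.*

Inequality (1) remains true if $\theta$ is decreased.

## 3. Proof of the theorem

Rescale so that $r_0=18$. This changes $\varepsilon$ by a factor controlled by $r_0$ and $n$, and the balls in hypotheses 2 and 3 now have radius $6$. The letter $C$ denotes constants depending only on $n,r_0,L,A,\lambda$.

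Let $E=\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}$, and assume $E>0$. Renumber the cells so that $D_1,\dots,D_m$, with $m\le M$, is a chain ending in a cell on which $|\gamma_1-\gamma_2|=E$. Put $D_0=\hat B^-$ and $\Omega_0=\Omega\cup\hat B$, and extend both $\gamma_i$ by $1$ to $\Omega_0$.

### 3.1 The quantity to be propagated

For $f\in L^2(\Omega_0)$, let $G_if\in H_0^1(\Omega_0)$ solve $-\operatorname{div}(\gamma_i\nabla G_if)=f$. The Lax–Milgram theorem and Poincaré's inequality give $\|G_if\|_{H^1(\Omega_0)}\le C\|f\|_{\Omega_0}$. The weak formulation gives
$$\int gG_if=\int\gamma_i\nabla G_if\cdot\nabla G_ig=\int fG_ig .$$
Testing the equation for $G_1f$ with $G_2g$, and vice versa, we obtain
$$\int_{\Omega_0} g\,(G_2-G_1)f=\int_\Omega(\gamma_1-\gamma_2)\nabla G_1f\cdot\nabla G_2g .\tag{2}$$
Thus $T=(G_1-G_2)/E$ is a symmetric operator on $L^2(\Omega_0)$ of norm at most $C$. For measurable $U,U'\subset\Omega_0$, let $[U,U']$ be the operator norm of $\mathbf 1_UT\mathbf 1_{U'}$. By symmetry, $[U,U']=[U',U]$.

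For $0\le k\le m$ define
$$K_k=K(D_k),\qquad \delta_k=E^{-1}\|\gamma_1-\gamma_2\|_{L^\infty(D_k)},\qquad e_k=\delta_k+[K_k,K_k].$$
Then $e_k\le C$, $\delta_0=0$ and $\delta_m=1$.

Suppose that $f$ and $g$ vanish outside $D_0$. Then $G_1f$ and $G_2g$ solve the homogeneous equations in $\Omega$, so the right side of (2) equals $\langle(\Lambda_1-\Lambda_2)G_1f,G_2g\rangle$. Since $C_c^\infty(\Omega_0)$ is dense in $H^1_0(\Omega_0)$, their traces are $H^{1/2}$-limits of functions supported in $\partial\Omega\cap\hat B$. The trace inequality therefore gives
$$e_0\le C\varepsilon/E.\tag{3}$$

We shall prove, with $\alpha=\alpha(n,L,A)\in(0,\frac12]$, that
$$e_k\le Ce_{k-1}^{\alpha}\qquad(1\le k\le m).\tag{4}$$
This implies the theorem. Indeed, take the same $C\ge1$ in (3) and (4). Induction gives $e_k\le C^2e_0^{\alpha^k}$, so
$$1\le e_m\le C^2\,(C\varepsilon/E)^{\alpha^m}.$$
Hence $E\le C^{1+2\alpha^{-m}}\varepsilon\le (C^3)^{\beta^M}\varepsilon$ with $\beta=1/\alpha$.

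### 3.2 Proof of (4)

Fix $k$ and write $\eta=e_{k-1}$. Choose coordinates in which $B=B_6(0)\subset\Omega_0$ satisfies $B^-\subset D_{k-1}$ and $B^+\subset D_k$. Let $V^\pm$ be the unit balls centred at $y^\pm=(0,\dots,0,\pm2)$. Note that $V^-\subset K_{k-1}$ and $V^+\subset K(B)$.

Fix $\theta=\theta(n,L,A)$ for which Lemma 2 holds in every cell and in the two fixed domains $B$ and $B\setminus\overline{V^+}$. We use freely that $X\le CX^\theta$ for bounded $X\ge0$.

Let $a_i$ and $b_i$ be the values of $\gamma_i$ on $B^-$ and $B^+$, and let $\kappa_i,R_i$ be as in Lemma 1. Then $|\kappa_i|\le\lambda^2$, $|1-\kappa_i|\ge\lambda^{-2}$, and
$$\kappa_1-\kappa_2=2\,\frac{b_2(a_1-a_2)-a_2(b_1-b_2)}{(a_1+b_1)(a_2+b_2)} .$$
So $\mu=|\kappa_1-\kappa_2|/E$ satisfies
$$\mu\le C(\delta_{k-1}+\delta_k),\qquad \delta_k\le C(\delta_{k-1}+\mu).\tag{5}$$
As operators on $L^2(B)$, we have $\|R_i\|\le C$ and $\|R_1-R_2\|\le2E\mu$.

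For $f$ with $\|f\|_{\Omega_0}\le1$, put
$$w=Tf,\qquad W=E^{-1}\big(R_1G_1f-R_2G_2f\big)\quad\text{on }B .$$
Since $W-R_1w=E^{-1}(R_1-R_2)G_2f$, we have
$$W=w\ \text{ on }B^-,\qquad \|W-R_1w\|_B\le C\mu .\tag{6}$$
Lemma 1 gives
$$-\Delta W=E^{-1}\big(R_1(f/\gamma_1)-R_2(f/\gamma_2)\big)\quad\text{in }B,\tag{7}$$
while $-\Delta w=E^{-1}(b_1^{-1}-b_2^{-1})f$ in $D_k$. Consequently
$$\|\Delta W\|_B\le C(\delta_{k-1}+\delta_k),\qquad\|\Delta w\|_{D_k}\le C\delta_k .\tag{8}$$
Also $\|W\|_B+\|w\|_{\Omega_0}\le C$. So the last factor in (1) is at most $C$ in each application below.

**Step 1: measuring the image charge.** Take $f=|V^-|^{-1/2}\mathbf 1_{V^-}$. Its mirror image $f^*$ vanishes outside $V^+$, and $R_i(f/\gamma_i)=(f+\kappa_if^*)/a_i$. Thus (7) reads
$$-\Delta W=\frac{\kappa_1-\kappa_2}{Ea_1}\,f^*+g,\qquad g=\frac{a_1^{-1}-a_2^{-1}}{E}\,(f+\kappa_2f^*).\tag{9}$$
Here $\|g\|_B\le C\delta_{k-1}\le C\eta$. Moreover $\|W\|_{V^-}=\|Tf\|_{V^-}\le\eta$, because $V^-\subset K_{k-1}$.

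Apply Lemma 2 in $B\setminus\overline{V^+}$, where $-\Delta W=g$. The core of this domain contains the shell $S=\{2\le|x-y^+|\le3\}$, so
$$\|W\|_S\le C\eta^\theta .$$
Fix $\chi\in C_c^\infty(B_3(y^+))$ with $\chi=1$ on $B_2(y^+)$. Testing (9) with $\chi$ gives Gauss's law in the form
$$\frac{\kappa_1-\kappa_2}{Ea_1}\,|V^+|^{1/2}=-\int_SW\Delta\chi-\int_Bg\chi .$$
Hence $\mu\le C\eta^\theta$, and by (5),
$$\mu+\delta_{k-1}+\delta_k\le C\eta^\theta.\tag{10}$$

**Step 2: crossing the interface.** Now let $f$ be arbitrary with $\|f\|_{\Omega_0}\le1$, and put $X=\|w\|_{V^-}+\eta^\theta$. By (6), (8) and (10), Lemma 2 in $B$ gives $\|W\|_{V^+}\le CX^\theta$.

On $V^+$ we have $(1-\kappa_1)w=R_1w-\kappa_1w^*$. So (6) and (10) give
$$\|w\|_{V^+}\le C\big(\|W\|_{V^+}+\mu+\|w\|_{V^-}\big)\le CX^\theta .$$
By (8) and (10), Lemma 2 in $D_k$ then gives $\|w\|_{K_k}\le CX^{\theta^2}$. Taking the supremum over all such $f$ that vanish outside a set $U$, we obtain
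$$[K_k,U]\le C\big([K_{k-1},U]+\eta^\theta\big)^{\theta^2}\qquad\text{for every measurable }U\subset\Omega_0 .$$

Use this first with $U=K_{k-1}$ and then with $U=K_k$:
$$[K_{k-1},K_k]=[K_k,K_{k-1}]\le C\eta^{\theta^3},\qquad [K_k,K_k]\le C\eta^{\theta^5}.$$
Together with (10), this proves (4) with $\alpha=\theta^5$, and hence the theorem. $\square$

**Remark.** The exponent $\beta=\theta^{-5}$ depends on $A$ only through a bound on the volume of a single cell. It can therefore be chosen to depend only on $n$, $L$ and $\max_j|D_j|/r_0^n$.

## 4. Proof of Lemma 2

Let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus D)$ and $D^r=\{d\ge r\}$, so that $K(D)=D^1$. Put
$$\ell=1+L,\qquad t=\min\{1,\rho/(18\ell^2)\},\qquad s=t/(4\ell^2).$$

**(a) Any two points of $D^1$ are joined by a path in $D^{4s}$.** In a boundary chart, the height $H(z)=z_n-\phi(z')$ is $\ell$-Lipschitz, and it vanishes at the point $(z',\phi(z'))$. Hence
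$$H(z)/\ell\le d(z)\le H(z)\qquad\text{for }z\in D\cap B_{\rho/(2\ell)}.\tag{11}$$

For $x\in D$, let $Q(x)=D^{t/\ell}\cap\overline{B_{2t}(x)}$. We claim that $Q(x)$ contains a point within distance $t$ of $x$, and that $Q(x)$ lies in one path component of $D^{4s}$.

Both claims are clear if $d(x)\ge3t$. Otherwise use the chart at a boundary point nearest to $x$, so that $|x|<3t$. By (11), the point $(x',x_n+t)$ lies in $Q(x)$. Given two points of $Q(x)$, join them by a segment and raise each point $z$ of the segment vertically by $\max\{0,\,t/\ell-H(z)\}$. By (11) the endpoints do not move. The segment has length at most $4t$, so no point moves by more than $4\ell t$. The resulting path lies in $B_{9\ell t}\subset B_{\rho/(2\ell)}$ and satisfies $H\ge t/\ell$. By (11) it lies in $D^{4s}$, which proves the claims.

If $x,y\in D$ and $|x-y|\le t$, the first claim shows that $Q(x)\cap Q(y)\ne\emptyset$. Since $D$ is connected, all the sets $Q(x)$ lie in the same path component of $D^{4s}$. Finally, $x\in Q(x)$ for $x\in D^1$.

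**(b) Harmonic functions.** Let $h\in L^2(D)$ be harmonic, and normalise $\|h\|_D=1$. For $x\in D^{4s}$ and $r\le4s$, expansion in homogeneous harmonic polynomials gives $\|h\|_{B_r(x)}^2=\sum_jc_jr^{2j+n}$ with $c_j\ge0$. By Cauchy–Schwarz,
$$\|h\|_{B_{2s}(x)}^2\le\|h\|_{B_s(x)}\|h\|_{B_{4s}(x)}\le\|h\|_{B_s(x)} .\tag{12}$$

Fix an integer $J\ge|D|/|B_{s/2}|$. A subset of $D^{4s}$ whose points have mutual distances at least $s$ has at most $J$ elements.

Let $x_0\in D^1$ be the centre of $V$, and let $x\in D^1$. By (a) there is a sequence $x_0,x_1,\dots,x_p=x$ in $D^{4s}$ with $|x_{i+1}-x_i|\le s$. In a shortest such sequence, the points of even index are more than $s$ apart, so $p<2J$. Since $B_s(x_{i+1})\subset B_{2s}(x_i)$, iterating (12) gives
$$\|h\|_{B_s(x)}\le\|h\|_V^{\theta},\qquad\theta=4^{-J}.$$
At most $J$ such balls cover $D^1$: centre them at a maximal $s$-separated subset of $D^1$. Undoing the normalisation, we obtain
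$$\|h\|_{K(D)}\le J\,\|h\|_V^\theta\,\|h\|_D^{1-\theta}.\tag{13}$$

**(c) The general case.** Let $v\in H^1_0(D)$ solve $\Delta v=\Delta w$. Poincaré's inequality gives $\|v\|_D\le C\|\Delta w\|_D$. The function $h=w-v$ is harmonic by Weyl's lemma. Inequality (1) now follows from (13) and the triangle inequality. $\square$

## References

[A] G. Alessandrini, *Stable determination of conductivity by boundary measurements*, Appl. Anal. 27 (1988), 153–172.

[ARRV] G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, *The stability for the Cauchy problem for elliptic equations*, Inverse Problems 25 (2009), 123004.

[AS] G. S. Alberti, M. Santacesaria, *Infinite-dimensional inverse problems with finite measurements*, arXiv:1906.10028.

[AV] G. Alessandrini, S. Vessella, *Lipschitz stability for the inverse conductivity problem*, Adv. in Appl. Math. 35 (2005), 207–241.

[BF] E. Beretta, E. Francini, *Lipschitz stability for the electrical impedance tomography problem: the complex case*, Comm. Partial Differential Equations 36 (2011), 1723–1749; arXiv:1008.4046.

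[C] C. I. Cârstea, *Hölder stability from exact uniqueness for finite-dimensional analytic inverse problems*, arXiv:2605.06354.

[D] V. L. Druskin, *The unique solution of the inverse problem in electrical surveying and electric well-logging for piecewise-continuous conductivity*, Izv. Earth Physics 18 (1982), 51–53.

[FGS] S. Foschiatti, R. Gaburro, E. Sincich, *The local complex Calderón problem. Stability in a layered medium for a special type of anisotropic admittivity*, arXiv:2408.03557.

[H] B. Harrach, *Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes*, Inverse Problems 35 (2019), 024005.

[I] V. Isakov, *On uniqueness of recovery of a discontinuous conductivity coefficient*, Comm. Pure Appl. Math. 41 (1988), 865–877.

[R] L. Rondi, *A remark on a paper by Alessandrini and Vessella*, Adv. in Appl. Math. 36 (2006), 67–69.

[RS] A. Rüland, E. Sincich, *On Runge approximation and Lipschitz stability for a finite-dimensional Schrödinger inverse problem*, arXiv:2002.09319.
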